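\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ReN}{Re}
\DeclareMathOperator{\ImN}{Im}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rmb}{\mathrm{b}}
\allowdisplaybreaks

\title[Infinite-gap solutions to the focusing mKdV equation]
{Almost periodic solutions of infinite genus to the focusing mKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The algebro-geometric integration of the focusing mKdV equation is extended to spectral curves of infinite genus. The branch points may form any subset of the upper half-plane which is symmetric about the imaginary axis and has summable imaginary parts. They need not be small or separated, and may accumulate at every real point. The real isospectral set is identified with a compact abelian group, on which the flows are linear. Each point of the group gives a real bounded solution, almost periodic in space and time. The exact range of the solutions on every connected component is found. In finite genus, a conjecture of Bernatska on reality conditions is proved.
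\end{abstract}

\maketitle

%======================================
\section{Introduction}

The focusing mKdV equation
\begin{equation}\label{MKdV}
w_t+w_{xxx}+6w^2w_x=0
\end{equation}
has real quasi-periodic solutions associated with hyperelliptic curves of finite genus, see \cite{BBEIM}. Its Lax operator is not self-adjoint, and so the branch points of these curves are complex.

In \cite{Ber}, Bernatska expresses the finite-gap solutions of any genus through the $\wp$-functions. In the focusing case her reality conditions cover curves whose non-zero branch points form complex conjugate pairs. They rest on a conjecture, which is treated there in genera one and two. The same curves serve the sine-Gordon equation, whose real solutions are classified in \cite{DN,EF}; see also \cite{BerSG}.

Amplitudes of finite-gap solutions are studied in \cite{BT} for the focusing NLS equation, and in \cite{Wr} for \eqref{MKdV}. The maximum over the whole isospectral set equals the sum of the imaginary parts of the branch points in the upper half-plane.

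Non-periodic solutions of infinite genus are well developed when the Lax operator is self-adjoint. Building on \cite{SY}, almost periodicity in space and time is proved for the KdV equation in \cite{BDGL,EVY}, for the defocusing NLS equation in \cite{FLLZ,Zh}, and for the defocusing mKdV equation in \cite{LL}. These results impose conditions on the geometry of the spectrum. In \cite{LL} they are Craig-type conditions, which compare the lengths of the gaps with the distances between them. On the focusing side, the isospectral theory of infinite genus known to us concerns potentials periodic in $x$, see \cite{BKTWZ} and the references there.

Here the focusing equation is integrated in infinite genus without periodicity. Let $\E$ be a non-empty finite or countable subset of the upper half-plane $\HH$ such that
\begin{equation}\label{Cond}
-\bar{\E}=\E,\qquad S=\sum_{E\in\E}\ImN E<\infty .
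\end{equation}
Nothing else is assumed. We show that the real Lax matrices with branch points $\E$ form an explicit closed subgroup of the torus $\TT^{\E}$. Every point of this subgroup gives a real, bounded, almost periodic solution of \eqref{MKdV} (Theorem~\ref{T:Main}). In general it is a continuous weak solution. It is classical, and uniquely determined by its initial value, if $\sum|E|^3\ImN E<\infty$. We also find the exact range of the solutions on each connected component (Theorem~\ref{T:Range}). This refines the bound of \cite{Wr} already in finite genus, and shows that the summability in \eqref{Cond} is necessary for a uniform bound. The solutions of \cite{Ber} in the focusing case correspond to finite $\E$ with an even number of points.

Several ideas are borrowed. Unitary characters are used as angle variables in \cite{Fay,SY}, and harmonic functions with prescribed growth give the frequencies in \cite{EVY}. In finite genus, our frames are a version of the solutions to the Riemann--Hilbert problems of \cite{BT,KS}. The main new step is to replace the polynomial Lax matrix by a contractive matrix function whose determinant is a prescribed Blaschke product. The determinant makes the inverse problem rigid, and this rigidity takes the place of separation conditions. Our construction starts from spectral data. Unlike \cite{LL}, we give no criterion on an initial value which guarantees that it belongs to the class.

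Section 2 introduces the phase space. In Section 3 it is uniformized by a torus, and the reality conditions are solved. Section 4 linearizes the flows in finite genus and proves convergence of the frequencies. The solutions are constructed in Section 5, and their amplitudes are found in Section 6. Section 7 returns to the $\wp$-functions and proves the conjecture of \cite{Ber}.

%======================================
\section{Phase space in infinite genus}

\subsection{Spectral curve}
The spectral parameter is $\zeta\in\HH$, and $\eta=\ImN\zeta$. Let
\[
B_E(\zeta)=\frac{\zeta-E}{\zeta-\bar E},\qquad B=\prod_{E\in\E}B_E .
\]
The product converges, since $|B_E-1|\leqslant 2\ImN E/\eta$. The spectral curve is the open Riemann surface
\[
X=\{P=(\zeta,y)\mid \zeta\in\HH,\ y^2=B(\zeta)\},\qquad P^*=(\zeta,-y).
\]
Let $\Omega$ be $\HH$ without the vertical segments $[\ReN E,E]$. This domain is simply connected and contains the half-plane $\eta>S$. We fix the branch of $y$ on $\Omega$ by $y(i\eta)\to1$ as $\eta\to\infty$, and call it the upper sheet. The truncations
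\[
\E_n=\{E\in\E\mid \ImN E>1/n\}
\]
are finite, and satisfy \eqref{Cond} for large $n$. Objects built from $\E_n$ carry the index $n$.

We repeatedly use the following consequence of the Riesz decomposition theorem on a Riemann surface with a Green function, see \cite[Ch.\,I]{Has}.

\smallskip
\noindent(P) \emph{A subharmonic function which is bounded above by a Green potential is non-positive.}
\smallskip

\noindent
It applies to $\HH$, and also to $X$, where $y$ is bounded and non-constant. Note that $-\log|B|$ is a Green potential on $\HH$.

All matrices are $2\times2$, $\|\cdot\|$ is the operator norm, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. We have $\|\adj A\|=\|A\|$. A contraction with unimodular determinant is unitary, and a holomorphic function with unitary values is constant.

\subsection{Lax matrices}
Let $\M$ be the set of holomorphic matrix functions $\Theta$ on $\HH$ such that
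\begin{equation}\label{PhSp}
\|\Theta\|\leqslant1,\qquad \tr\Theta=0,\qquad \det\Theta=-B,\qquad \lim_{\eta\to\infty}\Theta(i\eta)=\sigma_3 .
\end{equation}
It carries the topology of locally uniform convergence. Since the zeros of $B$ are simple, $\Theta(E)\neq0$ for $E\in\E$. We put $F^\sharp(\zeta)=\overline{F(-\bar\zeta)}$, and call $\Theta$ \emph{real} if $\Theta^\sharp=\Theta$. For an integer $r\geqslant0$ let
\[
S_r=\sum_{E\in\E}(1+|E|)^r\ImN E,\qquad\text{so that } S_0=S .
\]

\begin{lemma}\label{L:Prod}
Fix an enumeration of $\E$. Every $\Theta\in\M$ has the form
\begin{equation}\label{Potapov}
\Theta=\prod_{E\in\E}\big(I+(B_E-1)\Pi_E\big)\,\sigma_3
\end{equation}
with orthogonal projections $\Pi_E$ of rank one. If $S_r<\infty$, then
\[
\Theta(\zeta)=\sigma_3+\Theta_1\zeta^{-1}+\dots+\Theta_{r+1}\zeta^{-r-1}+o(\eta^{-r-1}),\qquad \zeta=i\eta,\ \ \eta\to\infty,
\]
and $\Theta_1,\dots,\Theta_{r+1}$ are continuous functions on $\M\cup\bigcup_n\M_n$ with respect to locally uniform convergence.
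\end{lemma}

\begin{proof}
The factorization is due to Potapov \cite{Pot}; we recall the argument. For the first point $E$ choose $\Pi_E$ with $\Pi_E\Theta(E)=0$. Then $(I+(B_E^{-1}-1)\Pi_E)\Theta$ is holomorphic. Its norm is at most $|B_E|^{-1}$, and so at most $1$ by (P). Repeat this step with the next points. The product of the extracted factors converges. The remaining factor is a contraction with determinant $-1$, so it is constant, and it equals $\sigma_3$ by \eqref{PhSp}.

Let $\mathfrak B$ be the space of continuous matrix functions of $\eta\geqslant1$ which are polynomials of degree at most $r+1$ in $1/\eta$, up to a remainder $o(\eta^{-r-1})$. Its norm is the sum of the norms of the coefficients and the supremum of $\eta^{r+1}\|\text{remainder}\|$. After rescaling the norm, $\mathfrak B$ is a Banach algebra. We have
\[
B_E-1=-2i\ImN E\,\bigg(\sum_{j=0}^{r}\frac{\bar E^j}{\zeta^{j+1}}+\frac{\bar E^{r}}{\zeta^{r+1}}\cdot\frac{\bar E}{\zeta-\bar E}\bigg),\qquad |E|\leqslant|i\eta-\bar E| .
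\]
Hence $\|B_E-1\|_{\mathfrak B}\leqslant C(1+|E|)^r\ImN E$. So \eqref{Potapov} converges in $\mathfrak B$, uniformly over all choices of orthogonal projections of rank at most one. The set of all such products is therefore compact in $\mathfrak B$. It contains $\M$ and all $\M_n$. On a compact subset of $\mathfrak B$, pointwise convergence implies convergence in norm.
\end{proof}

The case $r=0$ always applies, and defines the continuous function
\begin{equation}\label{WDef}
W=\lim_{\eta\to\infty}\eta\,\Theta_{12}(i\eta)=2\sum_{E\in\E}(\Pi_E)_{12}\ImN E,\qquad |W|\leqslant S .
\end{equation}
If $\Theta$ is real, then so is $W$.

\subsection{Finite genus}\label{ss:Fin}
Let $\E$ consist of $d<\infty$ points, and put $Q=\prod(\zeta-E)(\zeta-\bar E)$. By \eqref{Potapov}, $L=\Theta\prod(\zeta-\bar E)$ is a traceless polynomial with
\begin{equation}\label{LPol}
L=\sigma_3\zeta^d+\cdots,\qquad L^2=Q\,I .
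\end{equation}
On the real axis $\Theta$ is unitary and $\Theta^2=BI$, so $L$ has Hermitian coefficients. Conversely, any traceless polynomial \eqref{LPol} with Hermitian coefficients gives a rational $\Theta$ which is unitary on $\Real$ and has no poles in $\HH$. Thus $\Theta\in\M$, and $\M$ is the usual compact level set of polynomial Lax matrices.

%======================================
\section{Uniformization of the phase space}

\subsection{Frames}
For $E\in\E$ let $\ell_E$ be a path in $\Omega$ which descends from the half-plane $\eta>S$ to $E$, close to the vertical line through $E$. It keeps to the right of this line if $\ReN E\geqslant0$, and to the left otherwise. Let $c_E$ be the loop which follows $\ell_E$, goes once around $E$, and returns. For small $\epsilon>0$, the loops with $\ImN E>\epsilon$ freely generate the fundamental group of $\{\eta>\epsilon\}\setminus\E$. Put
\[
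R(a)=\begin{pmatrix}0&a^{-1}\\ a&0\end{pmatrix},\qquad a\in\TT=\{|a|=1\}.
\]
A \emph{frame} with angles $\tau=(\tau_E)\in\TT^{\E}$ is a holomorphic matrix function $Y$ on $\Omega$ such that
\begin{itemize}
\item[(F1)] $Y$ continues analytically along every path in $\HH\setminus\E$, and its continuation along $c_E$ is $R(\tau_E)Y$;
\item[(F2)] $\|Y\|\leqslant1$ and $\det Y=y$;
\item[(F3)] $Y(i\eta)\to I$ as $\eta\to\infty$.
\end{itemize}
By (F1), $\|Y\|$ is single-valued on $\HH\setminus\E$.

\begin{lemma}\label{L:Inf}
Let $Y$ be holomorphic for $\eta>S$, with $\|Y\|\leqslant1$ and $|\det Y|^2\geqslant|B|$. Then the limit $Y(i\infty)$ exists and is unitary, and
\[
\|Y(i\eta)-Y(i\infty)\|\leqslant 2S/(\eta-S).
\]
\end{lemma}

\begin{proof}
We have $1-|B(i\eta)|\leqslant2S/\eta$. Fix $\eta>S$, and let $A$ be the unitary polar factor of $Y(i\eta)$. For a unit vector $v$, the function $f=\langle A^*Yv,v\rangle$ satisfies $|f|\leqslant1$ and $f(i\eta)\geqslant|B(i\eta)|^{1/2}$. By the Schwarz--Pick lemma,
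\[
|f'(i\eta)|\leqslant\frac{1-|f(i\eta)|^2}{2(\eta-S)}\leqslant\frac{S}{(\eta-S)^2}.
\]
The norm is at most twice the numerical radius, so $\|Y'(i\eta)\|\leqslant2S(\eta-S)^{-2}$. Integration gives the estimate. The limit is a contraction with unimodular determinant.
\end{proof}

\begin{theo}\label{T:Frame}
For every $\tau\in\TT^\E$ there is exactly one frame $Y_\tau$. If $\tau^{(n)}\in\TT^{\E_n}$, or $\tau^{(n)}\in\TT^{\E}$, and $\tau^{(n)}_E\to\tau_E$ for each $E$, then the corresponding frames converge to $Y_\tau$ locally uniformly in $\Omega$.
\end{theo}

\begin{proof}
\emph{Uniqueness.} Let $Y$, $\tilde Y$ have the same angles. Then $F=Y^{-1}\tilde Y=y^{-1}\adj(Y)\tilde Y$ is single-valued on $\HH\setminus\E$, and $\|F\|\leqslant|B|^{-1/2}$. So its singularities are removable, and (P) applied to $\log\|F\|$ gives $\|F\|\leqslant1$. Since $\det F=1$, $F$ is constant. By (F3), $F=I$.

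\emph{Existence for finite $\E$.} Take an open disc in the Riemann sphere which contains the closure of $\HH$ and no point $\bar E$. Let $X'$ be its double cover $y^2=B$. Fix $E_1\in\E$, and write $\tau_E=e^{i\theta_E}$. The closed curves over the arcs $\ell_{E_1}^{-1}\ell_E$, $E\neq E_1$, form a basis of $H_1(X')$, on which the involution acts as $-1$. By the Behnke--Stein theorem \cite[\S\,28]{For}, the open surface $X'$ carries a holomorphic differential with any prescribed periods. Its odd part has the same periods. Hence there is an integral $\phi$ of an odd holomorphic differential which takes the value $-\theta_E/2$ at the end of each $\ell_E$.

Along $c_E$ the function $f=e^{i\phi}$ continues to $1/(\tau_Ef)$. Therefore
\[
Y_0=\begin{pmatrix}f&fy\\ 1/f&-y/f\end{pmatrix},\qquad \det Y_0=-2y,
\]
satisfies (F1). On the circle $\Real\cup\{\infty\}$, the matrix $Y_0^*Y_0$ is single-valued, real-analytic, and positive definite. By spectral factorization \cite{GK}, it equals $\Phi^*\Phi$ there, where $\Phi^{\pm1}$ are holomorphic in $\HH$ and continuous up to this circle. So $Y=Y_0\Phi^{-1}$ is bounded, and unitary on the boundary. By the maximum principle $\|Y\|\leqslant1$, and $\det Y/y$ is a unimodular constant. Then $Y\,Y(i\infty)^{-1}$ is a frame.

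\emph{The limit.} Let $Y^{(n)}$ be frames with angles $\tau^{(n)}$ as in the statement. Apply Montel's theorem on the universal covers of the domains $\{\eta>\epsilon\}\setminus\E$. Every subsequence has a further subsequence whose limit satisfies (F1) and (F2) with angles $\tau$. By Lemma~\ref{L:Inf}, $\|Y^{(n)}(i\eta)-I\|\leqslant2S/(\eta-S)$, so the limit satisfies (F3). With $\tau^{(n)}=\tau|_{\E_n}$ this proves existence for infinite $\E$. Uniqueness gives convergence of the whole sequence.
\end{proof}

\subsection{Inversion problem}

\begin{theo}\label{T:Torus}
The map
\begin{equation}\label{ThetaY}
\tau\mapsto\Theta_\tau=y\,Y_\tau^{-1}\sigma_3Y_\tau=\adj(Y_\tau)\,\sigma_3Y_\tau
\end{equation}
is a homeomorphism of $\TT^\E$ onto $\M$.
\end{theo}

\begin{proof}
Along $c_E$ the function $y$ changes sign, and $R(\tau_E)$ anticommutes with $\sigma_3$. So $\Theta_\tau$ is single-valued. It is contractive, hence it extends to $\HH$ and satisfies \eqref{PhSp}. The map is continuous by Theorem~\ref{T:Frame} and Vitali's theorem. As $\TT^\E$ is compact, it remains to prove bijectivity.

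\emph{Injectivity.} Let two frames $Y$, $\tilde Y$ give the same $\Theta$. Then $D=\tilde YY^{-1}$ is diagonal, $\det D=1$, and $\|D\|$ is a single-valued function bounded by $|B|^{-1/2}$. Near $E$, the frame $Y$ is holomorphic in the local parameter $y$, and by (F1) its two rows at $y=0$ differ by a unimodular factor. They do not vanish there, since otherwise $\det Y=O(y^2)$. So $D$ is bounded near $E$, and $\log\|D\|$ extends to a subharmonic function on $\HH$. By (P), $\|D\|\leqslant1$. Thus $D$ is constant, and $D=I$.

\emph{Surjectivity.} Let $\Theta\in\M$. The matrix $\Theta+yI$ has rank one at every point of $X$. Its rows span a holomorphic line bundle, which is trivial because $X$ is open \cite[\S\,30]{For}. So there is a nowhere vanishing holomorphic row $\xi_0(P)$ with $\xi_0\Theta=y\xi_0$. Let $\delta(P)$ be the determinant with rows $\xi_0(P)$, $\xi_0(P^*)$. Away from the branch points,
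\[
\Theta+yI=\frac{2y}{\delta}\,\xi_0(P^*)^\perp\,\xi_0(P),\qquad (a,b)^\perp=(b,-a)^t .
\]
Hence $y/\delta$ is holomorphic and non-zero on all of $X$. Since $\|\Theta+yI\|\leqslant2$,
\begin{equation}\label{Super}
\log|\xi_0(P)|+\log|\xi_0(P^*)|+\log|y/\delta|\leqslant0 .
\end{equation}
The Riesz measure of the subharmonic function $\log|\xi_0|$ is dominated by that of the left-hand side. By \eqref{Super} and the Riesz theorem, its Green potential $G$ on $X$ is finite. The harmonic function $\log|\xi_0|+G$ is the real part of a multivalued holomorphic function $g$. The row $\xi=e^{-g}\xi_0$ has unimodular multipliers, and $|\xi|=e^{-G}\leqslant1$.

Let $Y$ be the matrix on $\Omega$ whose rows are branches of $\xi(P)$ and $\xi(P^*)$. The function $\log|y/\det Y|$ is harmonic on $X$. By \eqref{Super} it is at most $G(P)+G(P^*)$, so it is non-positive by (P). Its negative is even, so it is harmonic on $\HH$, and it is at most $-\frac12\log|B|$ by Hadamard's inequality. By (P) again, $|\det Y|=|y|$.

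The matrix $YY^*$ has diagonal entries at most $1$ and determinant $|B|$. Therefore $\|Y\|^2\leqslant1+\sqrt{1-|B|}$, and for each $\epsilon>0$
\[
\log\|Y\|^2\leqslant\sqrt{1-|B|}\leqslant\epsilon-\epsilon^{-1}\log|B| .
\]
Now (P) gives $\|Y\|\leqslant1$. The unitary limit $Y(i\infty)$ from Lemma~\ref{L:Inf} is diagonal, because $Y\Theta=y\sigma_3Y$. After replacing $Y$ by $Y(i\infty)^{-1}Y$, we have (F2) and (F3). Continuation along $c_E$ exchanges the rows up to unimodular factors, and changes the sign of $\det Y$. This is (F1) for some $\tau$, and $\Theta=\Theta_\tau$.
\end{proof}

From now on $W$ is regarded as a function on $\TT^\E$. By Theorem~\ref{T:Frame} and Lemma~\ref{L:Prod},
\begin{equation}\label{WConv}
W_n(\tau^{(n)})\to W(\tau)\quad\text{whenever }\tau^{(n)}\in\TT^{\E_n}\text{ and }\tau^{(n)}_E\to\tau_E\text{ for all }E .
\end{equation}
If $S_r<\infty$, the same holds for $\Theta_1,\dots,\Theta_{r+1}$.

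\subsection{Reality conditions}
Let $i\kappa_1,i\kappa_2,\dots$, with $\kappa_1>\kappa_2>\cdots$, be the points of $\E$ on the imaginary axis, and let $m\leqslant\infty$ be their number. We write $\tau_j$ for $\tau_{i\kappa_j}$, and put $\kappa_j=0$ for $j>m$.

\begin{theo}\label{T:Real}
The matrix $\Theta_\tau$ is real if and only if $\tau$ belongs to the closed subgroup $\T\subset\TT^\E$ defined by
\begin{equation}\label{RealCond}
\tau_{-\bar E}=\bar\tau_E\ \ (\ReN E\neq0),\qquad \tau_1^2=1,\qquad \tau_{2k+1}^2=\tau_{2k}^2\ \ (k\geqslant1),
\end{equation}
where conditions with an index greater than $m$ are omitted.
\end{theo}

\begin{proof}
The function $Y_\tau^\sharp$ is a frame, and it gives $\Theta_\tau^\sharp$. By Theorem~\ref{T:Torus}, reality means that $Y^\sharp_\tau$ has angles $\tau$. If $\ReN E\neq0$, then $\ell_{-\bar E}$ is the mirror image of $\ell_E$, and the angle of $Y_\tau^\sharp$ at $E$ is $\bar\tau_{-\bar E}$.

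Put $R_j=R(\tau_j)$, $C_j=R_1\cdots R_j$, $C_0=I$. On the interval $\kappa_{j+1}<\eta<\kappa_j$ of the imaginary axis, the boundary values of $Y_\tau$ satisfy $Y_{\rm left}=C_jY_{\rm right}$; this follows from (F1) by induction on $j$. So the branch which approaches $i\kappa_j$ from the left has monodromy $C_{j-1}R_jC_{j-1}^{-1}=C_jC_{j-1}^{-1}$. The remaining conditions are thus $C_jC_{j-1}^{-1}=\bar R_j$ for all $j$. Since $\bar C_j^{-1}=\bar R_j\bar C_{j-1}^{-1}$, they are equivalent to $C_j\bar C_j=I$ for all $j$.

For even $j$ this always holds, as $C_j$ is diagonal and unitary. For odd $j$ we have $C_j=R(a)$ with $a=\tau_1\tau_2^{-1}\tau_3\cdots\tau_j$, and the condition reads $a^2=1$.
\end{proof}

The connected components $\T_s$ of $\T$ are labelled by the signs
\[
s_0=\tau_1,\qquad s_k=\tau_{2k+1}/\tau_{2k},\quad k\geqslant 1 .
\]
Each is a torus with free coordinates $\tau_E$, $\ReN E>0$, and $\tau_{2k}$. If $m=\infty$, the components form a Cantor set. Restriction to $\E_n$ maps $\T_s$ to the component with the same initial signs.

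%======================================
\section{Algebraic integration}

\subsection{Flows in finite genus}
In this subsection $\E$ is finite. The matrix
\[
\Lambda=\Theta/y=L/\sqrt Q=\sigma_3+\Lambda_1\zeta^{-1}+\cdots,\qquad \Lambda^2=I,
\]
is holomorphic at infinity and has Hermitian coefficients. For odd $k\geqslant1$ define
\begin{equation}\label{Flows}
\partial_k\Theta=[V_k,\Theta],\qquad V_k=-i(\zeta^k\Lambda)_+ ,
\end{equation}
where $(\cdot)_+$ is the polynomial part, and $(\cdot)_-$ is the rest. The polynomial $[V_k,L]=i[(\zeta^k\Lambda)_-,L]$ has degree less than $d$ and traceless Hermitian coefficients. The equation preserves $\det L$, so it defines a complete smooth flow on $\M$. This flow preserves reality, because $V_k^\sharp=V_k$ for real $\Theta$. Hence it preserves each $\T_s$.

Let $\Theta$ be real, and write $\Lambda=n_1\sigma_1+n_2\sigma_2+n_3\sigma_3$. Then $n_1$, $n_3$ are even in $\zeta$, and $n_2$ is odd. With $w=W$ we find
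\begin{equation}\label{UDef}
\Lambda_1=-w\sigma_2,\qquad V_1=-i\zeta\sigma_3+iw\sigma_2 .
\end{equation}
The leading term of \eqref{Flows} is $\partial_k\Lambda_1=i[\Lambda_{k+1},\sigma_3]$, that is,
\begin{equation}\label{Dw}
\partial_kw=-2\times(\text{coefficient of }\zeta^{-k-1}\text{ in }n_1).
\end{equation}
For $\partial_x=\partial_1$, equation \eqref{Flows} gives $\partial_xn_1=-2\zeta n_2-2wn_3$ and $\partial_xn_2=2\zeta n_1$. Together with $n_1^2+n_2^2+n_3^2=1$ this yields
\[
n_3=1-\frac{w^2}{2\zeta^2}+\cdots,\qquad
n_2=-\frac w\zeta+\frac{w_{xx}+2w^3}{4\zeta^3}+\cdots,\qquad n_1=\frac{\partial_xn_2}{2\zeta}.
\]
By \eqref{Dw}, $4\partial_3w=-(w_{xx}+2w^3)_x$. Thus \eqref{MKdV} is the flow $\partial_t=4\partial_3$.

Let $k=1$ or $3$. On the compact curve $\upsilon^2=Q(\zeta)$ there is a unique function $h_k$ which is odd under the hyperelliptic involution, is harmonic away from the two points at infinity, and has the singularities $\pm\ImN\zeta^k$ there. The sign $+$ is taken on the upper sheet. By uniqueness, $h_k$ changes sign under complex conjugation, so it vanishes over $\Real$. Being odd, it also vanishes at the branch points.

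Let $p_k$ be the holomorphic function on $\Omega$ with
\[
\ImN p_k=h_k,\qquad p_k=\zeta^k+O(1/\zeta).
\]
By symmetry $p_k^\sharp=-p_k$, so $\ReN p_k(2iS)=0$. The limit $p_k(E)$ along $\ell_E$ is real, and along $c_E$ the function $p_k$ continues to $2p_k(E)-p_k$.

\begin{lemma}\label{L:Lin}
Let $\Theta(t')$ be the trajectory of $\partial_k$, $k=1,3$, with $\Theta(0)=\Theta_\tau$. Let $T$ solve $\partial_{t'}T=V_kT$, $T(0)=I$. Then the frame of $\Theta(t')$ is
\begin{equation}\label{YEvol}
e^{-it'p_k\sigma_3}\,Y_\tau\,T(t')^{-1},
\end{equation}
and its angles are $\tau_Ee^{2it'p_k(E)}$.
\end{lemma}

\begin{proof}
The matrix $T$ is entire in $\zeta$, has determinant $1$, and is unitary for real $\zeta$. Also $\Theta(t')=T\Theta_\tau T^{-1}$. So \eqref{YEvol} has determinant $y$, and gives $\Theta(t')$ by formula \eqref{ThetaY}. It satisfies (F1) with the stated angles, since $e^{-i\theta\sigma_3}R(a)=R(e^{i\theta}a)$.

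Near infinity put $Z=(I+\sigma_3\Lambda)/2=I+O(1/\zeta)$. Then $Z\Lambda=\sigma_3Z$, so $K=Z(t')TZ(0)^{-1}$ and $Y_\tau Z(0)^{-1}$ are diagonal. Since $V_k=-i\zeta^k\Lambda+O(1/\zeta)$, we have
\[
(\partial_{t'}K)K^{-1}=-i\zeta^k\sigma_3+O(1/\zeta),\qquad K=e^{-it'\zeta^k\sigma_3}\big(I+O(1/\zeta)\big).
\]
Hence \eqref{YEvol} equals
\[
Y_\tau Z(0)^{-1}e^{-it'p_k\sigma_3}K^{-1}Z(t')=Y_\tau\big(I+O(1/\zeta)\big).
\]
This gives (F3), and shows that the norm of \eqref{YEvol} is bounded on $\HH$. At every real point its upper limit is at most $1$. The maximum principle gives (F2).
\end{proof}

In particular, the flows $\partial_1$ and $\partial_3$ commute.

\subsection{Frequencies in infinite genus}
Let $\E$ again be any set satisfying \eqref{Cond}. No moment condition is needed in the next statement, even for $k=3$.

\begin{prop}\label{P:Freq}
For $k=1,3$, the functions $p_k^{(n)}$ converge locally uniformly in $\Omega$ to a function $p_k$. For each $E\in\E$, the numbers $p_k^{(n)}(E)$ converge to a real number $p_k(E)$. Moreover, $\ImN p_1\not\equiv0$.
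\end{prop}

\begin{proof}
Fix a smooth function $\chi_0$ with values in $[0,1]$, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Put
\[
\chi_n=\prod_{E\in\E_n}\chi_0\Big(\frac{|\zeta-\ReN E|}{\ImN E}\Big),\qquad f_n=\chi_n\ImN\zeta^k .
\]
Since $f_n$ vanishes near the slits of $\E_n$, it extends from the upper sheet to a smooth odd function on $X_n$. Over the half-plane $\eta>3/n$ we identify $X_n$ with $X$. There $f_n$ coincides with the function $f$ built in the same way from all of $\E$.

Let $D_E$ be the half-disc $\{\zeta\in\HH\mid|\zeta-\ReN E|\leqslant3\ImN E\}$, and let $\mu=\sum_{E\in\E}\mathbf 1_{D_E}/\ImN E$. This sum is locally finite in $\HH$. We have $|\nabla\chi_n|\leqslant C\mu$ and $|\Delta\chi_n|\leqslant C\mu^2$. Also $|\ImN\zeta^k|\leqslant3\eta(1+|\zeta|^2)$. Therefore
\[
|\Delta f_n|\leqslant\rho=C'(1+|\zeta|^2)(\mu+\eta\mu^2),
\]
where $C'$ does not depend on $n$. Now $\eta\mu\leqslant3\sum\mathbf 1_{D_E}$. By the triangle inequality in $L^1$ and $L^2$, with respect to area,
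\[
\int_\HH\frac{\eta\,\rho}{1+|\zeta|^2}=C'\int_\HH\big(\eta\mu+(\eta\mu)^2\big)\leqslant C''S^2 .
\]
So the Green potential $\mathcal U$ of $\rho$ in $\HH$, normalized by $-\Delta\mathcal U=\rho$, is finite and continuous.

The function $h_k^{(n)}-f_n$ tends to zero at the boundary of $X_n$, including infinity, and $h_k^{(n)}-f_n-\mathcal U$ is subharmonic on $X_n$. By the maximum principle and oddness,
\[
|h_k^{(n)}-f_n|\leqslant\mathcal U .
\]
Thus the $h_k^{(n)}$ form a normal family on $X$. Every limit $h$ is odd and harmonic, with $|h-f|\leqslant\mathcal U$. If $h$ and $\tilde h$ are two limits, then $|h-\tilde h|$ is a subharmonic function on $\HH$ bounded by $2\,\mathcal U$. By (P) it vanishes.

So $h_k^{(n)}$ converges, and the differentials $dp_k^{(n)}$ converge locally uniformly on $X$, branch points included. Together with $\ReN p_k^{(n)}(2iS)=0$ this proves the first two claims.

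For $k=1$ we have $f\geqslant\eta-3S$ on the upper sheet. If $h\equiv0$, then $\eta-3S\leqslant\mathcal U$ on $\HH$, which contradicts (P).
\end{proof}

%======================================
\section{Infinite-gap solutions to the mKdV equation}

\subsection{Almost periodic solutions}

\begin{theo}\label{T:Main}
Let $\E$ satisfy \eqref{Cond}, let $\tau\in\T$, and put
\begin{equation}\label{Sol}
\tau_E(x,t)=\tau_E\,e^{2i(xp_1(E)+4tp_3(E))},\qquad w(x,t)=W\big(\tau(x,t)\big).
\end{equation}
\begin{enumerate}
\item The point $\tau(x,t)$ stays in the component of $\T$ which contains $\tau$. The function $w$ is real, $|w|\leqslant S$, and $w$ is uniformly almost periodic on $\Real^2$.
\item The function $w$ is the locally uniform limit of the finite-gap solutions with data $(\E_n,\tau|_{\E_n})$. It satisfies $w_t+w_{xxx}+2(w^3)_x=0$ in the sense of distributions.
\item If $S_r<\infty$, then the derivatives $\partial_x^jw$, $j\leqslant r$, exist and are uniformly almost periodic on $\Real^2$. If $S_3<\infty$, then $w$ is a classical solution of \eqref{MKdV}.
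\end{enumerate}
\end{theo}

\begin{proof}
Define $\tau^{(n)}(x,t)$ and $w^{(n)}$ by \eqref{Sol} with the data $(\E_n,\tau|_{\E_n})$. By Section 4.1, $w^{(n)}$ is a smooth real solution of \eqref{MKdV}, and $\tau^{(n)}(x,t)$ satisfies \eqref{RealCond} with constant signs.

Let $(x_n,t_n)\to(x,t)$. By Proposition~\ref{P:Freq}, $\tau_E^{(n)}(x_n,t_n)\to\tau_E(x,t)$ for each $E$. So $\tau(x,t)$ satisfies \eqref{RealCond} with the same signs. By \eqref{WConv}, $w^{(n)}(x_n,t_n)\to w(x,t)$. Thus the convergence is locally uniform, and the equation in divergence form passes to the limit.

The function $w$ is a continuous function on the compact group $\TT^\E$, composed with a translate of a continuous homomorphism $\Real^2\to\TT^\E$. Hence it is uniformly almost periodic. The bound is \eqref{WDef}.

In finite genus, \eqref{Flows} and \eqref{UDef} give
\[
\partial_x\Theta_j=-i[\sigma_3,\Theta_{j+1}]+iw[\sigma_2,\Theta_j],\qquad w=-i(\Theta_1)_{12}.
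\]
So $\partial_x^jw^{(n)}$ is a polynomial, independent of $n$, in the entries of $\Theta_1,\dots,\Theta_{j+1}$. If $j\leqslant r$, it converges locally uniformly to the same polynomial evaluated at $\tau(x,t)$. This is again a continuous function on $\TT^\E$. For $r=3$ the equation shows that $w_t^{(n)}$ converges as well.
\end{proof}

\subsection{Initial conditions}
The spectral data can be read off from the initial value.

\begin{theo}\label{T:Spec}
The function $w(\cdot,0)$ determines $\E$ and $\tau$. In particular, for infinite $\E$ the solution differs from all solutions with finite $\E$. If $\E$ has a finite accumulation point, then $w(\cdot,0)$ is not periodic.
\end{theo}

\begin{proof}
By \eqref{YEvol} in finite genus, the matrix
\[
\Psi(x,\zeta)=Y_{\tau(x,0)}(\zeta)^{-1}e^{-ixp_1(\zeta)\sigma_3},\qquad\zeta\in\Omega,
\]
solves $\Psi_x=(-i\zeta\sigma_3+iw\sigma_2)\Psi$. The integral form of this equation passes to the limit, so it holds for every $\E$. The norms of $Y^{\pm1}$ are at most $1/|y|$, uniformly in $x$.

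By Proposition~\ref{P:Freq}, $\ImN p_1\neq0$ on a dense open subset of $\HH$. There, up to scalar factors, the columns of $\Psi$ are the only solution decaying at $+\infty$ and the only solution decaying at $-\infty$. At $x=0$ they are eigenvectors of $\Theta_\tau/y$ with eigenvalues $\pm1$. So $w(\cdot,0)$ determines $\Theta_\tau/y$ up to sign, and hence determines the meromorphic function $\Theta_\tau\otimes\Theta_\tau/B$ on $\HH$. Its poles are exactly the points of $\E$, since $\Theta_\tau(E)\neq0$. Then $B$ is known, $\Theta_\tau$ is known by the normalization in \eqref{PhSp}, and $\tau$ is known by Theorem~\ref{T:Torus}.

Let $w(\cdot,0)$ be periodic, and let $M(\zeta)$ be the traceless part of its monodromy matrix. The monodromy preserves the two lines above, with distinct eigenvalues. Hence $\Theta_\tau\otimes\Theta_\tau/B=-M\otimes M/\det M$. Since $M$ is entire, $\E$ has no finite accumulation point.
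\end{proof}

\begin{prop}
Let $S_3<\infty$. Let $v$ be a real classical solution of \eqref{MKdV} on $\Real\times[-t_0,t_0]$, bounded together with its first three $x$-derivatives. If $v(\cdot,0)=w(\cdot,0)$, then $v=w$.
\end{prop}

\begin{proof}
This is a standard weighted energy estimate. The difference $q=v-w$ solves $q_t+q_{xxx}+(aq)_x=0$ with $a=2(v^2+vw+w^2)$. For $\ell\geqslant1$ put $\varphi=1/\cosh(x/\ell)$ and $J=\int q^2\varphi\,dx$. Then
\[
J'=\int\big(q^2(\varphi'''+a\varphi'-a_x\varphi)-3q_x^2\varphi'\big)dx,\qquad |\varphi'|\leqslant\varphi/\ell .
\]
Since $q_{xx}$ is bounded,
\[
\int q_x^2\varphi\,dx=\int\big(\tfrac12q^2\varphi''-qq_{xx}\varphi\big)dx\leqslant CJ+C(\ell J)^{1/2}.
\]
Hence $|J'|\leqslant C(J+1/\ell)$, with $C$ independent of $\ell$. As $J(0)=0$, we get $J\leqslant C/\ell$. Let $\ell\to\infty$.
\end{proof}

\begin{rem}
Let $r_1,r_2,\dots$ enumerate the positive rationals, and let $\E$ consist of the points $\pm r_j+i\,2^{-j}(1+r_j)^{-j}$. Then all $S_r$ are finite. We obtain an infinite-dimensional torus of smooth, almost periodic, non-periodic solutions whose branch points accumulate at every point of the real axis.
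\end{rem}

%======================================
\section{Amplitudes of non-linear waves}

\begin{theo}\label{T:Range}
On the component $\T_s$, the range of $W$ is exactly the interval
\[
[\,s_0\kappa_1-A_s,\ s_0\kappa_1+A_s\,],\qquad
A_s=\sum_{\ReN E\neq0}\ImN E+\sum_{k\geqslant1}(\kappa_{2k}+s_k\kappa_{2k+1}).
\]
Thus every solution \eqref{Sol} with $\tau\in\T_s$ takes values in this interval, and each value in it is taken by one of these solutions.
\end{theo}

\begin{proof}
First let $\tau\in\{\pm1\}^\E$, and put $\Pi_E=(I-\tau_E\sigma_1)/2$. The commuting product
\[
Y=\prod_{E\in\E}\big(I+(B_E^{1/2}-1)\Pi_E\big)
\]
has monodromy $I-2\Pi_E=R(\tau_E)$ at $E$, and so it is the frame $Y_\tau$. By \eqref{ThetaY}, $\Theta_{12}=2Y_{12}Y_{22}$. Hence
\begin{equation}\label{Torsion}
W(\tau)=\sum_{E\in\E}\tau_E\ImN E .
\end{equation}
On $\T_s\cap\{\pm1\}^\E$ this becomes
\[
W=s_0\kappa_1+2\sum_{\ReN E>0}\tau_E\ImN E+\sum_{k\geqslant1}\tau_{2k}(\kappa_{2k}+s_k\kappa_{2k+1}),
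\]
with independent signs $\tau_E$, $\tau_{2k}$ and non-negative coefficients. So both ends of the interval are attained. Since $\T_s$ is connected, the whole interval is attained.

Now let $\E$ be finite, and let $\tau$ be a point of maximum or minimum of $W$ on $\T_s$. We argue with the flows as in \cite{Wr}. They preserve $\T_s$, so $\partial_kW=0$ at $\tau$ for all odd $k$. The function $n_1$ is even and vanishes at infinity, so \eqref{Dw} gives $n_1\equiv0$. This means that $-\sigma_1\Theta_\tau\sigma_1=\Theta_\tau$.

The matrix $\sigma_1Y_\tau\sigma_1$ is the frame with angles $\tau^{-1}$, and it gives $-\sigma_1\Theta_\tau\sigma_1$. By Theorem~\ref{T:Torus}, $\tau=\tau^{-1}$. So the extreme values are among the values \eqref{Torsion}, which proves the theorem for finite $\E$.

For infinite $\E$, apply this bound to $\tau|_{\E_n}$. The ends of the corresponding intervals converge to $s_0\kappa_1\pm A_s$, and \eqref{WConv} finishes the proof.
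\end{proof}

\begin{rem}
Values of the form \eqref{Torsion} at half-periods were found for the NLS equation in \cite{BT}. The bound $|w|\leqslant S$ of \cite{Wr} is attained only on the components with $s_k=1$ for all $k\geqslant1$. On any other component, the sharp bound is smaller by twice the sum of $\kappa_{2k+1}$ over those $k\geqslant1$ with $s_k=-1$. There is also a sharp lower bound: the minimum of $|W|$ on $\T_s$ is $\max(0,\kappa_1-A_s)$.
\end{rem}

\begin{rem}
Let a symmetric set have $\sum\ImN E=\infty$. By \eqref{Torsion}, the finite-gap solutions with $\tau\equiv1$ on its finite symmetric subsets have unbounded values $w(0,0)$. So parts (1) and (2) of Theorem~\ref{T:Main} cannot hold on the whole isospectral set under a weaker summability condition.
\end{rem}

%======================================
\section{Reality conditions for the $\wp$-function solution}

In \cite{Ber}, a point of an $N$-gap level set is a triple of polynomials $\alpha$, $\tilde\beta=z\beta$, $\gamma$ in $z$. Here $\deg\alpha<N$, while $\tilde\beta$ and $\gamma$ have leading term $\rmb z^N$, and
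\begin{equation}\label{Level}
z\alpha^2+\tilde\beta\gamma=\rmb^2\mathcal P(z).
\end{equation}
The polynomial $\mathcal P$ is real and monic, with $2N$ distinct non-zero roots $e$. The constant $\rmb$ is real or purely imaginary; put $\varepsilon=\bar{\rmb}/\rmb$. A triple is \emph{real} in the focusing sense if $\bar\alpha=-\alpha$ and $\tilde\beta=\varepsilon\bar\gamma$, where the bar acts on the coefficients.

With $\rmb^2z=-\zeta^2$, put
\[
L=(-\rmb^2)^N\bigg(\frac{i(\tilde\beta-\gamma)}{2\rmb}\,\sigma_1-\frac{i\zeta\alpha}{\rmb^2}\,\sigma_2+\frac{\tilde\beta+\gamma}{2\rmb}\,\sigma_3\bigg),\qquad L^2=\prod_e(\zeta^2+\rmb^2e)\,I .
\]
For a real triple, $L$ is Hermitian on $\Real$. So real triples form a compact set. This set is empty if some $\rmb^2e$ is negative, since then $L^2$ would change sign. Otherwise the real triples correspond exactly to the real matrices of Section~\ref{ss:Fin} with $\E=\{\zeta\in\HH\mid\mathcal P(-\zeta^2/\rmb^2)=0\}$, and $iW$ is the coefficient of $z^{N-1}$ in $\alpha$.

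Let $\mathcal V$ be the curve $\upsilon^2=z\mathcal P(z)$, and let $\mathcal A$ be its Abel map with base point $\infty$ and differentials $z^{N-j}dz/(-2\upsilon)$. Let $D_\gamma$ be the divisor defined by $\gamma=0$, $\rmb\upsilon=z\alpha$, and put $u=\mathcal A(D_\gamma)$. By \eqref{Level}, $\gamma(0)\neq0$, so $D_\gamma$ determines the triple.

The Jacobi inversion theorem then identifies the complex level set with the set of \emph{regular} points of $\Jac(\mathcal V)$. These are the points outside the theta divisor at which $\wp_{1,2N-1}(u)\neq0$. The inverse map is given by the formulas of \cite[Sect.\,5]{Ber}. In particular,
\[
w=\frac{i\rmb\,\wp_{1,1,2N-1}(u)}{2\wp_{1,2N-1}(u)},
\]
and the flows move $u$ along $\rmb\Real^N$.

\begin{theo}\label{T:Conj}
Let $u_0=\mathcal A(0,0)$, and $\mathfrak J=\{u\in\Jac(\mathcal V)\mid\bar u=\varepsilon u+u_0\}$.
\begin{enumerate}
\item All points of $\mathfrak J$ are regular, and $\mathfrak J$ is exactly the image of the set of real triples.
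\item Let $K$ be the Abel image of a set $\mathcal I$ of $N$ finite branch points. The triples are real on $K+\rmb\Real^N$ if and only if the roots of $\mathcal P$ form $N$ non-real conjugate pairs, and $\mathcal I$ contains one point of each pair.
\end{enumerate}
\end{theo}

\begin{proof}
By \eqref{Level}, the function $\rmb\upsilon-z\alpha$ has the divisor $(0,0)+D_\gamma+D_{\tilde\beta}-(2N+1)\infty$, where $D_{\tilde\beta}$ is defined like $D_\gamma$. Hence $\mathcal A(D_{\tilde\beta})=-u+u_0$.

The real triples are the fixed points of the involution
\[
(\alpha,\tilde\beta,\gamma)\mapsto\big(-\bar\alpha,\ \varepsilon\bar\gamma,\ \varepsilon\bar{\tilde\beta}\big).
\]
It replaces $D_\gamma$ by the image of $D_{\tilde\beta}$ under $(z,\upsilon)\mapsto(\bar z,-\varepsilon\bar\upsilon)$. So it acts by $u\mapsto\varepsilon\bar u+u_0$, and the real triples correspond to the regular points of $\mathfrak J$. These points therefore form a compact set.

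The set $\mathfrak J$ is a finite union of translates of the image of $\rmb\Real^N$. A proper complex analytic subset is nowhere dense in such a translate. Thus the regular points are also dense in $\mathfrak J$, which proves (1).

Since $2K=0$, we have $K+\rmb\Real^N\subset\mathfrak J$ if and only if $K+\bar K+u_0=0$. The sum of the Abel images of a set of finite branch points vanishes only if this set is empty or contains all $2N+1$ of them. The symmetric difference of $\mathcal I$ and $\bar{\mathcal I}$ contains only non-real points, so it does not contain $0$. Hence the condition holds if and only if this difference consists of all roots of $\mathcal P$. This is (2).
\end{proof}

In \cite{Ber}, the vector of Riemann constants is the image of $\{e_2,e_4,\dots,e_{2N}\}$. When all roots of $\mathcal P$ are non-real, this set contains one point of each conjugate pair. So part (2) proves Conjecture~1 of \cite{Ber} in every genus.

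\begin{rem}
The half-period shift of \cite{Ber} does not give all real solutions. Suppose that $\mathcal P$ has $m>0$ real roots, all with $\rmb^2e>0$. By Theorems~\ref{T:Real} and~\ref{T:Conj}, $\mathfrak J$ then consists of $2^{m/2}$ tori, in agreement with the classical count for the sine-Gordon equation \cite{DN,EF}. The simplest case $N=1$, $m=2$ is the dnoidal wave, for which Theorem~\ref{T:Range} gives the two ranges $\pm[\kappa_1-\kappa_2,\kappa_1+\kappa_2]$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBEIM} E.\,D. Belokolos, A.\,I. Bobenko, V.\,Z. Enol'skii, A.\,R. Its, V.\,B. Matveev, \emph{Algebro-geometric approach to nonlinear integrable equations}, Springer, 1994.

\bibitem{Ber} J. Bernatska, \emph{Exact quasi-periodic solutions to the MKdV equation}, arXiv:2507.23469.

\bibitem{BerSG} J. Bernatska, \emph{Exact quasi-periodic solutions to the sine(sinh)-Gordon equations: The method for computation and analysis}, arXiv:2501.07862.

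\bibitem{BT} M. Bertola, A. Tovbis, \emph{Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. \textbf{354} (2017); arXiv:1601.00875.

\bibitem{BDGL} I. Binder, D. Damanik, M. Goldstein, M. Luki\'c, \emph{Almost periodicity in time of solutions of the KdV equation}, Duke Math. J. \textbf{167} (2018).

\bibitem{BKTWZ} G. Biondini, G. Kova\v{c}i\v{c}, A. Tovbis, Z. Wolski, Z. Zhang, \emph{Spectral theory for non-self-adjoint Dirac operators with periodic potentials and inverse scattering transform for the focusing nonlinear Schr\"odinger equation with periodic boundary conditions}, Physica D \textbf{483} (2025), 134970.

\bibitem{DN} B.\,A. Dubrovin, S.\,M. Natanzon, \emph{Real two-zone solutions of the sine-Gordon equation}, Funct. Anal. Appl. \textbf{16} (1982).

\bibitem{EVY} B. Eichinger, T. VandenBoom, P. Yuditskii, \emph{KdV hierarchy via Abelian coverings and operator identities}, Trans. Amer. Math. Soc. Ser. B \textbf{6} (2019).

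\bibitem{EF} N.\,M. Ercolani, M.\,G. Forest, \emph{The geometry of real sine-Gordon wavetrains}, Comm. Math. Phys. \textbf{99} (1985).

\bibitem{Fay} J.\,D. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{FLLZ} J. Fillman, L. Li, M. Luki\'c, Q. Zhou, \emph{Almost periodic solutions of the cubic defocusing nonlinear Schr\"odinger equation}, arXiv:2508.01132.

\bibitem{For} O. Forster, \emph{Lectures on Riemann surfaces}, Springer, 1981.

\bibitem{GK} I.\,C. Gohberg, M.\,G. Krein, \emph{Systems of integral equations on a half line with kernels depending on the difference of arguments}, Amer. Math. Soc. Transl. (2) \textbf{14} (1960).

\bibitem{Has} M. Hasumi, \emph{Hardy classes on infinitely connected Riemann surfaces}, Lecture Notes in Math. 1027, Springer, 1983.

\bibitem{KS} V. Kotlyarov, D. Shepelsky, \emph{Planar unimodular Baker--Akhiezer function for the nonlinear Schr\"odinger equation}, Ann. Math. Sci. Appl. \textbf{2} (2017).

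\bibitem{LL} L. Li, M. Luki\'c, \emph{Almost periodic solutions of the defocusing mKdV equation}, arXiv:2608.25283.

\bibitem{Pot} V.\,P. Potapov, \emph{The multiplicative structure of $J$-contractive matrix functions}, Amer. Math. Soc. Transl. (2) \textbf{15} (1960).

\bibitem{SY} M. Sodin, P. Yuditskii, \emph{Almost periodic Jacobi matrices with homogeneous spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions}, J. Geom. Anal. \textbf{7} (1997).

\bibitem{Wr} O.\,C. Wright, \emph{Sharp upper bound for amplitudes of finite-gap solutions of the modified Korteweg--de Vries equation}, arXiv:2607.01348.

\bibitem{Zh} S. Zhang, \emph{Space-time almost periodicity for the defocusing NLS hierarchy via local Toeplitz operators}, arXiv:2611.29931.

\end{thebibliography}

\end{document}
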